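\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{example}{Example}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\calS}{\mathcal S}
\newcommand{\bel}{\operatorname{bel}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\lfid}{\underline{\operatorname{fid}}}
\newcommand{\lest}{\le_{\mathrm{st}}}

\begin{document}

\title{\Large A Valid Calculus for Fiducial Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-2cm}

\begin{abstract}
Fisher treated fiducial variables as ordinary random variables, although doing so can destroy their frequentist meaning. We give a general condition under which it does not. Suppose that in each of several independent experiments the lower and upper fiducial distributions are log-concave and bracket the likelihood in likelihood ratio order. Then the lower fiducial probability of every convex assertion is valid, for all levels, sample sizes and numbers of experiments. For smooth continuous models bracketing is also necessary. Models that fail the condition can be repaired. An explicit repair for variances gives guaranteed intervals for all of their linear combinations. Every regular parametric model enters the same calculus after an asymptotically negligible enlargement, even if its fiducial distribution involves non-ancillary conditioning.
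\end{abstract}

\noindent{\bf keywords}
Confidence curve, Dempster-Shafer theory, False confidence, Fiducial inference, Inferential model, Variance components

\section{Introduction}

The main attraction of a fiducial distribution is that one can calculate with it. To learn about a function of several parameters, \citet{Fisher1935} would apply the function to their fiducial variables. This recipe is now used in generalized fiducial inference \citep{Hannig2016}, in Dempster-Shafer theory \citep{Dempster2008}, for generalized confidence intervals \citep{Weerahandi1993} and in metrology \citep{WangIyer2005}.

\citet{Pitman1957} and \citet{Stein1959} showed that the result need not be a confidence distribution. The false confidence theorem \citep{Balch2019} extends this warning to all continuous data-dependent distributions. \citet{HjortSchweder2018} suggest that it may be more fruitful to seek good approximations than a calculus for fiducial distributions. Inferential models (IMs) secure validity in another way, by replacing the fiducial draw with a predictive random set \citep{MartinLiu2015}.

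\citet{CuiHannig2022} made the cost of that step precise. When no conditioning is involved, IM belief never exceeds fiducial probability, and the two agree on one nested family of sets obtained by de-pivoting. They offered this as an answer to the question of when fiducial sets are confidence sets. The answer leaves out most marginal statements. For instance, a statement about a weighted sum of Poisson means does not arise by de-pivoting.

Finite-sample guarantees beyond pivots are scarce. \citet{Taraldsen2026} recently proved that the Behrens-Fisher interval is conservative. \citet{VlassisThomas2026} proved Gaffke's conjecture, which concerns a Dirichlet-weighted mean of nonnegative observations. The melded intervals of \citet{Fay2015} combine two lower or upper fiducial variables, and their coverage is supported by numerical calculation \citep{Fay2026}. The standard intervals for linear combinations of variances are approximate \citep{Satterthwaite1946,GraybillWang1980}. \citet{Martin2024} asked which assertions suffer from false confidence and connected the question with convexity.

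In this paper we identify a class of random sets, called summable, that can be combined freely. Any number of independent summable sets, from models of any type, gives valid beliefs in all convex assertions (Theorem~\ref{thm:calculus}). We then prove three results about this class.
\begin{enumerate}
\item The unmodified fiducial set is summable if its two endpoints are log-concave and bracket the likelihood (Theorem~\ref{thm:main}). This covers Poisson means, binomial proportions, conditional log odds ratios and log-concave location parameters.
\item For smooth continuous models, fiducial variables can be validly added in both directions only under bracketing (Theorem~\ref{thm:converse}). This is the counterpart for addition of the theorem of \citet{Lindley1958} on Bayes' rule.
\item Variances become summable after an explicit correction (Theorem~\ref{thm:variance}). All regular models become summable after an enlargement of size $o_P(n^{-1/2})$ (Theorem~\ref{thm:regular}).
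\end{enumerate}
The idea of dominating a product measure by measures carried on chains, merging one factor at a time, is due to \citet{VlassisThomas2026}. They insert a two-point variable into a chain of sums of exponentials. Our main tool, Lemma~\ref{lem:two}, merges two general chains.

Section~\ref{s:revisited} fixes notation and shows why predictive random sets cannot deliver these results. Section~\ref{s:chains} develops the calculus. Section~\ref{s:convex} applies it to unmodified fiducial distributions and Section~\ref{s:enlarged} to enlarged ones. Section~\ref{s:discussion} discusses what remains open.

\section{Fiducial probability and inferential models revisited}\label{s:revisited}

An association links the data $y$, the parameter $\theta$ and an auxiliary variable $u$ with known distribution. Let $\Theta_y(u)$ be the set of parameters compatible with $y$ and $u$, and let $U^\star$ be a fresh copy of the auxiliary variable.\footnote{A star marks a variable drawn independently of the data. Probabilities over starred variables are computed with the data fixed. We write $\lest$ for stochastic order and use outer probability for events that are not measurable.}
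If $\Theta_y(U^\star)$ is almost surely nonempty, no conditioning is needed and $B_y=\Theta_y(U^\star)$ is the {\em fiducial set}. For this or any other nonempty random set $B_y$, the lower fiducial probability of an assertion $A$ is
\[
\lfid_y(A)=P(B_y\subset A).
\]
It is {\em valid} for $A$ if
\begin{equation}\label{eq:valid}
\sup_{\theta\notin A}P_\theta\{\lfid_Y(A)\ge1-\alpha\}\le\alpha\qquad\text{for all }\alpha\in(0,1).
\end{equation}
For independent experiments, $B_y$ is the Cartesian product of independently drawn sets.

An IM uses a random set $\calS$ whose coverage function $\gamma(u)=P(u\in\calS)$ satisfies
\begin{equation}\label{eq:prs}
P\{\gamma(U^\star)\le\alpha\}\le\alpha\qquad\text{for all }\alpha\in(0,1).
\end{equation}
With $\Theta_y(\calS)=\bigcup_{u\in\calS}\Theta_y(u)$, its belief is $\bel_y(A)=P\{\Theta_y(\calS)\subset A\mid\Theta_y(\calS)\ne\emptyset\}$. The proof of Theorem~3.1 of \citet{CuiHannig2022} shows that $\bel_y(A)\le\lfid_y(A)$. So whenever \eqref{eq:valid} holds, fiducial probability is at least as efficient for $A$ as every IM built on the same association.

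We will use two kinds of one-parameter models. In both, $\Theta$ is an open interval, $F(y|\theta)$ is the distribution function and $f(y|\theta)$ is the density or mass function.

{\em Discrete models:} The support is a fixed set of consecutive integers. For each $y$ in the support other than the smallest, $\theta\mapsto P_\theta(Y\ge y)$ is a distribution function on $\Theta$ with a positive density $r_y$. For all other integers put $r_y=0$. Under the association $F(Y-1|\theta)<U\le F(Y|\theta)$, with $U$ uniform, the fiducial set is an interval. Its endpoints satisfy
\begin{equation}\label{eq:LR}
P(L_y<\theta)=P_\theta(Y\ge y),\qquad P(R_y<\theta)=P_\theta(Y\ge y+1).
\end{equation}
Thus $L_y=\inf\Theta$ for the smallest $y$, and $R_y=\sup\Theta$ for the largest. The lower and upper Jacobians are
\[
J^-(y,\theta)=\frac{r_y(\theta)}{f(y|\theta)},\qquad J^+(y,\theta)=\frac{r_{y+1}(\theta)}{f(y|\theta)}.
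\]

{\em Smooth continuous models:} The support is a fixed open interval, and $F$ is twice continuously differentiable in $(y,\theta)$. Both $f=\partial_yF$ and $r_y=-\partial_\theta F$ are positive, and $F(y|\cdot)$ maps $\Theta$ onto $(0,1)$. The fiducial set is the point $Q_y(U^\star)$, where $Q_y(u)$ solves $F(y|\theta)=u$. There is a single Jacobian $J=r_y/f$.

\begin{example}\label{ex:basic}
For a Poisson mean, $L_y$ and $R_y$ are gamma variables with shapes $y$ and $y+1$, and $J^-=y/\theta$, $J^+=1$. For a binomial proportion they are beta variables with parameters $(y,n-y+1)$ and $(y+1,n-y)$, and $J^-=y/\theta$, $J^+=(n-y)/(1-\theta)$. For a location parameter $J=1$. For the scale parameter of a positive observation $J=y/\theta$.
\end{example}

The next proposition shows that the loss caused by a predictive random set can be exponential in the number of experiments. This is so even when the random set is tailored to a single half-space.

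\begin{proposition}\label{prop:gap}
Consider $k$ independent Poisson counts and $A=\{\theta:\sum_ic_i\theta_i>t\}$, where $c_i,t>0$. Let $e_i$ be the data vector with a one in position $i$ and zeros elsewhere. Then $\lfid_{e_i}(A)=e^{-t/c_i}$, whereas every $\calS$ satisfying \eqref{eq:prs} has
\[
\min_i\bel_{e_i}(A)\le\prod_{i=1}^ke^{-t/c_i}.
\]
\end{proposition}

\begin{proof}
We have $\Theta_{e_i}(u)\subset A$ exactly when $u$ lies in $W_i=\{u:u_i\le e^{-t/c_i}\}$. This gives the first claim. Denote the minimum by $\beta$. If $u\notin W_i$, then $\beta\le P(\calS\subset W_i)\le1-\gamma(u)$. Hence $\gamma\le1-\beta$ outside $\bigcap_iW_i$, and \eqref{eq:prs} gives $1-\prod_ie^{-t/c_i}\le1-\beta$.
\end{proof}

We will see that $\lfid$ is nevertheless valid for this assertion.

\section{Chains and sums of fiducial variables}\label{s:chains}

A law is log-concave if it has a log-concave density or is a point mass. This class is closed under convolution and weak limits \citep{SaumardWellner2014}. For finite measures on $\R$, the likelihood ratio order $\mu\preceq\nu$ means that they have densities $p,q$, with respect to a common measure, such that $p(x)q(x')\ge p(x')q(x)$ whenever $x<x'$. For probability measures it implies stochastic order.

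\begin{definition}\label{def:chain}
Let $\mu_0,\dots,\mu_m$ be laws on $\R$. Put $G_j(s)=\mu_j((-\infty,s))$, $G_{m+1}=0$ and $p_j=G_j-G_{j+1}$. The sequence is a chain if
\begin{enumerate}
\item[(i)] each $\mu_j$ is log-concave;
\item[(ii)] $\mu_j\preceq\mu_{j+1}$ for $j<m$;
\item[(iii)] $p_j(s)\,ds\preceq\mu_{j+1}$ for $j<m$.
\end{enumerate}
\end{definition}

One should think of $\mu_j$ as the lower fiducial distribution and $p_j$ as the likelihood when $j$ is observed.

\begin{lemma}\label{lem:conv}
If $\mu\preceq\nu$ and $\phi$ is a log-concave density, then $\mu*\phi\preceq\nu*\phi$. Consequently, convolving every member of a chain with $\phi$ gives a chain.
\end{lemma}

\begin{proof}
This is the composition formula of \citet{Karlin1968}. For $z<z'$, the difference $(\mu*\phi)(z)(\nu*\phi)(z')-(\mu*\phi)(z')(\nu*\phi)(z)$ is the integral over $x<x'$ of
\[
\{p(x)q(x')-p(x')q(x)\}\{\phi(z-x)\phi(z'-x')-\phi(z'-x)\phi(z-x')\}.
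\]
Both factors are nonnegative. For the last claim, note that convolution turns $p_j$ into $p_j*\phi$.
\end{proof}

The following lemma replaces two independent chains by one chain for the sum of their parameters.

\begin{lemma}\label{lem:two}
Let $\mu_0,\dots,\mu_m$ and $\tilde\mu_0,\dots,\tilde\mu_n$ be chains with positive continuous densities. Let $\theta,\tilde\theta\in\R$ and $t=\theta+\tilde\theta$. Let $w(a,b)\ge0$ be nondecreasing in each argument. Then there is a path $(a_0,b_0),\dots,(a_l,b_l)$, each step of which raises one coordinate by one, such that $\nu_j=\mu_{a_j}*\tilde\mu_{b_j}$ is a chain and
\begin{equation}\label{eq:two}
\sum_{a=0}^m\sum_{b=0}^nw(a,b)\,p_a(\theta)\,\tilde p_b(\tilde\theta)\le\sum_{j=0}^lw(a_j,b_j)\,p^\nu_j(t).
\end{equation}
Here $\tilde p_b$ and $p^\nu_j$ are the functions of Definition~\ref{def:chain} for the chains $\tilde\mu$ and $\nu$.
\end{lemma}

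\begin{proof}
Lemma~\ref{lem:conv}, applied to each step, shows that every such path gives a chain. We construct a random path for which \eqref{eq:two} holds on average.

Let $g_a(s)$ be the density of $\mu_a$ at $s$, let $h_b(s)$ be the density of $\tilde\mu_b$ at $t-s$, and let $e_b(s)=\tilde p_b(t-s)$. Put $g_{m+1}=h_{n+1}=0$. For $a\le m$ and $b\le n$ define
\[
H(a,b)=\int_{-\infty}^\theta g_ah_b\Big/\int_{-\infty}^\infty g_ah_b .
\]
Extend $H$ by $H(a,n+1)=1$ for $a\le m$ and $H(m+1,b)=0$ for $b\le n+1$. By (ii), $g_{a+1}/g_a$ is nondecreasing and $h_{b+1}/h_b$ is nonincreasing. So $H$ is nonincreasing in $a$ and nondecreasing in $b$.

{\em The random path.} Let $V$ be uniform on $(0,1)$. Call $(a,b)$, with $a\le m$ and $b\le n$, visited if
\[
H(a+1,b)\le V<H(a,b+1).
\]
By monotonicity, at most one point is visited on each line $a+b=\text{constant}$. The corner $(m,n)$ is always visited. If another point $(a,b)$ is visited, then so is $(a+1,b)$ when $V<H(a+1,b+1)$, and so is $(a,b+1)$ otherwise. Hence the visited points form a path ending at $(m,n)$.

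The weight $p^\nu_j(t)$ of a visited point $(a,b)$ equals $\int p_ah_b$ if the next step raises $a$. It equals $\int g_ae_b$ if the next step raises $b$, and also at the corner. The mean of the right side of \eqref{eq:two} is therefore $\sum w(a,b)\pi(a,b)$, where
\begin{multline*}
\pi(a,b)=\{H(a+1,b+1)-H(a+1,b)\}\int p_ah_b\\
+\{H(a,b+1)-H(a+1,b+1)\}\int g_ae_b .
\end{multline*}

{\em Two nonnegative remainders.} Put $\chi_{a,b}(s)=1\{s\le\theta\}-H(a,b)$ and
\[
C(a,b)=\int\chi_{a+1,b}\,p_ah_b,\qquad D(a,b)=-\int\chi_{a,b+1}\,g_ae_b .
\]
Then $C(a,n+1)=D(m+1,b)=0$. Let $a<m$ and $b\le n$. By (iii), $\tau=p_a/g_{a+1}$ is nonincreasing, and $\int\chi_{a+1,b}\,g_{a+1}h_b=0$ by the definition of $H$. Thus
\[
C(a,b)=\int\chi_{a+1,b}\,\{\tau-\tau(\theta)\}\,g_{a+1}h_b\ge0,
\]
since the first two factors have the same sign. Also $C(m,b)\ge0$, because $\chi_{m+1,b}\ge0$. In the same way $D(a,b)\ge0$: for $b<n$ the ratio $e_b/h_{b+1}$ is nondecreasing, and $\chi_{a,n+1}\le0$.

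{\em The comparison.} The product $p_ae_b$ vanishes at $\pm\infty$. Therefore
\[
p_a(\theta)\tilde p_b(\tilde\theta)=\int\chi_{a+1,b+1}\,(p_ae_b)'
=\int\chi_{a+1,b+1}\,(g_ae_b-g_{a+1}e_b-p_ah_b+p_ah_{b+1}).
\]
The second and fourth terms give $D(a+1,b)$ and $C(a,b+1)$. Replace $\chi_{a+1,b+1}$ by $\chi_{a,b+1}$ in the first term and by $\chi_{a+1,b}$ in the third. The constants left over add up to $\pi(a,b)$, so
\[
p_a(\theta)\tilde p_b(\tilde\theta)=\pi(a,b)+\{D(a+1,b)-D(a,b)\}+\{C(a,b+1)-C(a,b)\}.
\]
With $w(-1,b)=0$, summation by parts gives
\[
\sum_{a=0}^mw(a,b)\{D(a+1,b)-D(a,b)\}=-\sum_{a=0}^m\{w(a,b)-w(a-1,b)\}D(a,b)\le0 .
\]
The same holds for $C$ after summing over $b$. So the left side of \eqref{eq:two} is at most $\sum w\pi$, and some realization of the path satisfies \eqref{eq:two}.
\end{proof}

\begin{proposition}\label{prop:k}
For $i=1,\dots,k$ let $\mu_{i,0},\dots,\mu_{i,m_i}$ be a chain and let $\psi_i\in\R$. For $j=(j_1,\dots,j_k)$ let $K(j)$ be the mass that $\mu_{1,j_1}*\dots*\mu_{k,j_k}$ gives to $(-\infty,\sum_i\psi_i)$. Then every nonempty, coordinatewise increasing set $\mathcal R$ of indices satisfies
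\begin{equation}\label{eq:k}
\sum_{j\in\mathcal R}\prod_{i=1}^kp_{i,j_i}(\psi_i)\le\max_{j\in\mathcal R}K(j).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=1$ the sum telescopes. Let $k\ge2$, and convolve all the laws with $N(\sqrt\sigma,\sigma^2)$. They remain chains. Since our distribution functions are left-continuous, both sides of \eqref{eq:k} converge to their original values as $\sigma\to0$. We may therefore assume positive continuous densities.

Let $w(a,b)$ be the sum of $\prod_{i\ge3}p_{i,j_i}(\psi_i)$ over all $(j_3,\dots,j_k)$ with $(a,b,j_3,\dots,j_k)\in\mathcal R$. It is nonnegative and nondecreasing, so Lemma~\ref{lem:two} applies. The right side of \eqref{eq:two} is the left side of \eqref{eq:k} for the $k-1$ chains $\nu,\mu_3,\dots,\mu_k$, the points $\psi_1+\psi_2,\psi_3,\dots,\psi_k$, and the increasing set
\[
\{(j,j_3,\dots,j_k):(a_j,b_j,j_3,\dots,j_k)\in\mathcal R\}.
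\]
The induction hypothesis completes the proof.
\end{proof}

We can now define the class on which the calculus operates.

\begin{definition}\label{def:summable}
Let $L_y$ be variables in $[-\infty,\infty)$ whose laws depend measurably on $y$. They are summable for the number $\psi$ under $P_\theta$ if, for every $\epsilon>0$, there are a chain $\mu_0,\dots,\mu_m$ and a statistic $N=N(Y)\in\{-1,0,\dots,m\}$ such that, with $G_{-1}=1$,
\begin{enumerate}
\item[(a)] $P_\theta(N\ge j)\le G_j(\psi)$ for $j=0,\dots,m$;
\item[(b)] for $y$ outside a set of $P_\theta$-probability at most $\epsilon$, $P(L_y<s)\ge G_{N(y)}(s)-\epsilon$ for all $s$.
\end{enumerate}
A nonempty random set $B_y\subset\R^d$ is summable if, for every $\theta$ and every $a\ne0$, the variable $\inf_{x\in B_y}a^\top x$ is summable for $a^\top\theta$ under $P_\theta$.
\end{definition}

The chain may depend on the unknown $\theta$, as it appears only in proofs. Positive multiples of chains are chains, so it is enough to check unit vectors $a$. Enlarging a summable set keeps it summable.

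\begin{theorem}\label{thm:calculus}
Consider $k$ independent experiments with parameters $\theta_i\in\R^{d_i}$ and summable sets $B_{i,y_i}$. Then $\lfid_y(A)=P(B_{1,y_1}\times\dots\times B_{k,y_k}\subset A)$ is valid for every convex set $A\subset\R^{d_1+\dots+d_k}$.
\end{theorem}

\begin{proof}
Fix $\theta\notin A$. There is $a=(a_1,\dots,a_k)\ne0$ with $a^\top x\ge a^\top\theta$ for all $x\in A$. Discard the experiments with $a_i=0$. Put $\psi_i=a_i^\top\theta_i$ and $L_i=\inf_{x\in B_{i,y_i}}a_i^\top x$. Then
\[
\lfid_y(A)\le1-P\Big(\sum_iL_i<\sum_i\psi_i\Big).
\]
Choose $\epsilon$ with $\alpha+k\epsilon<1$, and take chains and statistics $N_i$ from Definition~\ref{def:summable}. Define $K$ as in Proposition~\ref{prop:k}, with $K(j)=1$ if some $j_i=-1$. Replace the $L_i$ one at a time by variables with distribution functions $G_{i,N_i}$. By (b), outside a set of data of probability at most $k\epsilon$,
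\[
P\Big(\sum_iL_i<\sum_i\psi_i\Big)\ge K(N_1,\dots,N_k)-k\epsilon .
\]
For such data, $\lfid_y(A)\ge1-\alpha$ forces $(N_1,\dots,N_k)$ into $\mathcal R=\{j:K(j)\le\alpha+k\epsilon\}$. This set is increasing by (ii), and none of its points has a coordinate $-1$. By (a) and independence, its probability is at most the left side of \eqref{eq:k}, hence at most $\alpha+k\epsilon$. The probability in \eqref{eq:valid} is therefore at most $\alpha+2k\epsilon$. Let $\epsilon\to0$.
\end{proof}

The theorem yields confidence limits by simulation. Let $\psi$ be a quasi-convex function on a convex set containing $B_y$ and the parameter space. The $1-\alpha$ quantile of $\sup_{x\in B_y}\psi(x)$ is then an upper confidence limit with coverage at least $1-\alpha$. Indeed, it falls below $\psi(\theta)$ only if the convex assertion $\{x:\psi(x)<\psi(\theta)\}$ has lower probability at least $1-\alpha$. If $\psi$ is linear, or a ratio of linear functions with positive denominator, the same applies to $-\psi$. In that case
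\[
\cc_y(c)=\max\{0,\ 2\,\lfid_y(\psi<c)-1,\ 2\,\lfid_y(\psi>c)-1\}
\]
is a conservative confidence curve for $\psi(\theta)$.

We close the section with a convenient sufficient condition.

\begin{lemma}\label{lem:location}
Let $Z$ have a log-concave density $\phi$. Suppose that a real statistic $X$, which may depend on $\theta$, satisfies $X(Y)\lest Z$ under $P_\theta$, and that $L_y\lest\psi+X(y)-Z$ for every $y$. Then $L_y$ is summable for $\psi$ under $P_\theta$.
\end{lemma}

\begin{proof}
Take a grid $x_0<\dots<x_m$ with mesh at most $\epsilon/\sup\phi$ and $P_\theta(x_0<X\le x_m)\ge1-\epsilon$. Let $\mu_j$ be the law of $\psi+x_j-Z$. The densities $s\mapsto\phi(\psi+x-s)$ increase with $x$ in the order $\preceq$, and $p_j(s)=\int_{x_j}^{x_{j+1}}\phi(\psi+x-s)\,dx$ for $j<m$. Hence $(\mu_j)$ is a chain. Let $N$ be the largest $j$ with $x_j<X$, or $-1$ if there is none. Then $P_\theta(N\ge j)\le P(Z>x_j)=G_j(\psi)$, which is (a). The choice of mesh gives (b).
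\end{proof}

\section{Fiducial distributions and convex assertions}\label{s:convex}

\begin{definition}\label{def:bracket}
A discrete model is bracketed if every $r_y$ is log-concave and, for every $y$, $J^-(y,\theta)$ is nonincreasing and $J^+(y,\theta)$ is nondecreasing in $\theta$. A continuous model is bracketed if, after a monotone transformation of the data, it is a location model with a log-concave density.
\end{definition}

The two monotonicity conditions say that the likelihood, or equivalently the flat-prior posterior, lies between the laws of $L_y$ and $R_y$ in likelihood ratio order. The continuous case expresses the same requirement. There $L_y=R_y$, so $J$ must be free of $\theta$. The equation $\partial_\theta F=-J(y)\,\partial_yF$ then makes $F$ a function of $\int^ydx/J(x)-\theta$, as in \citet{Lindley1958}.

\begin{theorem}\label{thm:main}
The fiducial set of a bracketed model is summable. Consequently, for any number of independent bracketed models, the unmodified lower fiducial probability is valid for every convex assertion.
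\end{theorem}

\begin{proof}
For a location model apply Lemma~\ref{lem:location} with $X=\pm(Y-\theta)$.

For a discrete model, choose a finite window $y_0\le y\le y_1$ of the support, with $y_0<y_1$, that has $P_\theta$-probability at least $1-\epsilon$. Consider the laws of $L_y$ in this window, omitting the first if $L_{y_0}=-\infty$. They are log-concave. Condition (ii) holds because $r_{y+1}/r_y=J^+/J^-$ is nondecreasing, and it is trivial when $L_y$ is the constant $\inf\Theta$. By \eqref{eq:LR}, the distribution functions of $L_y$ and $L_{y+1}$ differ by $f(y|s)$ for $s\in\Theta$ and agree elsewhere. Since $f(y|s)/r_{y+1}(s)=1/J^+(y,s)$ is nonincreasing, (iii) holds. So these laws form a chain.

Let $N$ be the position of $\min(Y,y_1)$ in the chain, or $-1$ if $Y$ lies below it. Then (a) holds with equality by \eqref{eq:LR}, and (b) holds on the window. Thus $L_y$ is summable for $\theta$.

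The model with observation $-Y$ and parameter $-\theta$ is also bracketed, since the reflection exchanges the two Jacobians. Its lower endpoint has the law of $-R_y$. Hence $-R_y$ is summable for $-\theta$. The last claim follows from Theorem~\ref{thm:calculus}.
\end{proof}

Example~\ref{ex:basic} shows that Poisson means and binomial proportions are bracketed. Changing the parameter to $h(\theta)$ divides both Jacobians by $h'(\theta)$. One checks in this way that both models are also bracketed on the scale $\log\theta$, and the Poisson model on the scales $\theta^p$, $0<p\le1$. Fiducial probability does not depend on the scale. An assertion therefore needs to be convex for only one choice of bracketed scales.

The next result supplies a further class of examples.

\begin{proposition}\label{prop:roots}
Let $f(y|\theta)\propto c_ye^{\theta y}$ for $y=0,\dots,n$ and $\theta\in\R$, where $c_y>0$. If $\sum_yc_yx^y$ has only real zeros, then the model is bracketed.
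\end{proposition}

\begin{proof}
Factoring the polynomial shows that $Y$ is distributed as a sum of independent Bernoulli variables $I_i$ with means $p_i=1-q_i=b_ie^\theta/(1+b_ie^\theta)$, where $b_i>0$. Put $\mu=\sum p_i$ and $v=\sum p_iq_i$. The numbers $w_i=P(I_i=0\mid Y=y)$ do not depend on $\theta$. From $r_{y+1}=\sum_ip_iq_iP(Y-I_i=y)$ we get
\[
J^+(y,\theta)=\sum_iw_ip_i,\qquad J^-(y,\theta)=\sum_i(1-w_i)q_i,\qquad J^+-J^-=\mu-y .
\]
This proves the two monotonicity conditions.

For log-concavity fix $y<n$, and put $\tau=J^+(y,\cdot)$, $\tilde\tau=J^-(y+1,\cdot)$ and $\rho=\tau'/\tau$. Since $\tau/\tilde\tau=f(y+1|\theta)/f(y|\theta)\propto e^\theta$, we have $-\tilde\tau'/\tilde\tau=1-\rho$. The displayed formulas give
\[
0\le\rho\tau\le v,\qquad0\le(1-\rho)\tilde\tau\le v,\qquad\tau''\le\tau',\qquad\tau+\tilde\tau\ge(\mu-y)+(y+1-\mu)=1 .
\]
Hence $\rho(1-\rho)\le\rho(1-\rho)(\tau+\tilde\tau)\le v$. As $r_{y+1}=f(y|\cdot)\,\tau$,
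\[
(\log r_{y+1})''=-v+\tau''/\tau-\rho^2\le-v+\rho(1-\rho)\le0. \qedhere
\]
\end{proof}

\begin{example}
Given its margins, a cell of a $2\times2$ table has a noncentral hypergeometric law whose natural parameter is the log odds ratio. Its generating polynomial has only real zeros \citep{KouYing1996}. A table determined by its margins has fiducial set $\R$, which is trivially summable. We may thus apply Theorem~\ref{thm:main} conditionally on all margins. Adding the exact conditional fiducial variables gives guaranteed intervals for every fixed linear combination of log odds ratios from any number of tables. Interactions and indirect treatment comparisons are of this form.

Different types of data may also be mixed. Suppose that a Poisson count has mean $\lambda$, a background count has mean $b$, and an efficiency $p$ is measured by a binomial experiment. The signal $(\lambda-b)/p$ is a ratio of linear functions, so its fiducial limits are valid. The case of two binomial samples gives the melded intervals of \citet{Fay2015} for the difference, ratio and odds ratio.
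\end{example}

For continuous models the role of the Jacobian can be determined exactly, without log-concavity.

\begin{theorem}\label{thm:converse}
For a smooth continuous model the following are equivalent.
\begin{enumerate}
\item[(a)] $J(y,\theta)$ is nondecreasing in $\theta$ for every $y$.
\item[(b)] When the model is combined with any number of independent location models and smooth continuous models satisfying (a), fiducial probability is valid for all assertions $\{\sum_i\theta_i>t\}$.
\item[(c)] For every $\sigma>0$, when it is combined with one independent observation uniform on $(\mu-\sigma,\mu+\sigma)$, fiducial probability is valid for all assertions $\{\theta+\mu>t\}$.
\end{enumerate}
In particular, validity in (c) for both $\{\theta+\mu>t\}$ and $\{\theta+\mu<t\}$ holds if and only if $J$ is free of $\theta$.
\end{theorem}

\begin{proof}
Assume (a), and let $\theta$ be the true value. Define $Y^\star$ by $F(Y^\star|\theta)=U^\star$. It is an independent copy of $Y$, and $Q_{Y^\star}(U^\star)=\theta$. Since $\partial_yQ_y(u)=1/J(y,Q_y(u))$,
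\[
Q_y(U^\star)-\theta=\int_{Y^\star}^y\frac{dx}{J(x,Q_x(U^\star))}\le\int_{Y^\star}^y\frac{dx}{J(x,\theta)}=T(y)-T(Y^\star),
\]
where $T$ is an antiderivative of $1/J(\cdot,\theta)$. The inequality holds for both orientations of the integral, because $Q_x(U^\star)-\theta$ has the sign of $x-Y^\star$. In a location model it holds with $T(y)=y$. Put $S=\sum_iT_i(Y_i)$, and let $S^\star$ be an independent copy. If $\sum_i\theta_i\le t$, the fiducial probability of the assertion is at most $P(S^\star<S\mid S)$, which is stochastically no larger than a uniform variable. This proves (b), and (b) contains (c).

Assume (c). Fix $y_0$ and $\theta$, and put $\alpha=1-F(y_0|\theta)$ and $t=\theta+\mu$. Let $y(u)$ solve $1-F(y|\theta)=u$, and put $\Lambda(u,x)=1-F(y(u)|\theta+x)$. Write the observations as $y(U)$ and $\mu+\sigma Z$, with $U$ uniform on $(0,1)$ and $Z$ uniform on $(-1,1)$. The fiducial probability of the assertion is $1-\Psi(U,\sigma,Z)$, where
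\[
\Psi(u,\sigma,z)=E\Lambda\big(u,\sigma(Z^\star-z)\big)
=u-\sigma z\Lambda_x(u,0)+\tfrac12\sigma^2\big(\tfrac13+z^2\big)\Lambda_{xx}(u,0)+o(\sigma^2).
\]
For small $\sigma$ this function is increasing in $u$. By the implicit function theorem, $\Psi\le\alpha$ exactly when $u\le u(\sigma,z)$, where, uniformly in $|z|\le1$,
\[
u(\sigma,z)=\alpha+\sigma z\Lambda_x+\sigma^2\big\{z^2\Lambda_x\Lambda_{xu}-\tfrac12\big(\tfrac13+z^2\big)\Lambda_{xx}\big\}+o(\sigma^2).
\]
The derivatives are taken at $(\alpha,0)$. They equal $\Lambda_x=r_{y_0}(\theta)$, $\Lambda_{xx}=r'_{y_0}(\theta)$ and $\Lambda_{xu}=\partial_\theta\log f(y_0|\theta)$. The probability in \eqref{eq:valid} is therefore
\[
Eu(\sigma,Z)=\alpha-\tfrac13\sigma^2\,r_{y_0}(\theta)\,\partial_\theta\log J(y_0,\theta)+o(\sigma^2).
\]
Validity forces $\partial_\theta J(y_0,\theta)\ge0$, which is (a). The last claim follows by applying the equivalence to $-Y$ and $-\theta$ as well.
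\end{proof}

\begin{example}
Neither requirement of Definition~\ref{def:bracket} can be dropped from Theorem~\ref{thm:main}.

Take $k$ Poisson counts on the scale $\theta^p$ with $p>1$, where $J^+$ is decreasing, and let all true means equal $\lambda$. Averaged over the data, $L_Y$ has mean $\lambda$, so $EL_Y^p>\lambda^p$. By the law of large numbers, the lower probability of the false assertion $\{\sum_i\theta_i^p>k\lambda^p\}$ tends to one as $k\to\infty$. A failure due to the Jacobian alone is given by the scale model $Y=\theta/Z$ with $Z$ exponential. There $r_y$ is log-concave but $J=y/\theta$, and Theorem~\ref{thm:converse} applies.

Next take one Poisson count with mean $\theta<1$ and an observation $\mu+Z$, with $Z$ uniform on $[0,1]\cup[2,3]$. Only log-concavity fails. With $t$ the true value of $\theta+\mu$, the assertion $\{\theta+\mu>t\}$ has lower probability $P(Z^\star\le Z+L_Y-\theta)$. This is at least $1/2$ whenever $Z\ge2$, and also whenever $Y$ is large enough. So \eqref{eq:valid} fails at $\alpha=1/2$.
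\end{example}

\section{Enlarged fiducial distributions and regular models}\label{s:enlarged}

Let $S^2\sim\theta\chi^2_\nu/\nu$. Fisher's fiducial variable is $S^2V^\star$, where $V^\star\sim\nu/\chi^2_\nu$. Its Jacobian is decreasing, so by Theorem~\ref{thm:converse} it can give invalid lower limits for sums. We repair it by extending the fiducial point to the left. With independent standard exponential variables $E_j$, define
\[
q=e^{-4/\nu},\qquad W^\star=(1-q)\sum_{j=0}^\infty q^jE_j .
\]

\begin{theorem}\label{thm:variance}
For every $\nu>0$ we have $W^\star\lest V^\star$. When the two are coupled through their quantile functions, the interval $[\,qS^2W^\star,\ S^2V^\star\,]$ is summable. Its length is $o_P(\nu^{-1/2})$ as $\nu\to\infty$.
\end{theorem}

\begin{proof}
Put $m=\nu/2$, $\ell=2/m$ and $\delta=1-q$, so that $q=e^{-\ell}$. Let $\Psi$ be the distribution function of $V^\star$. For $s>0$ and $x=m/s$,
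\[
\Psi'(s)=\frac{x^{m+1}e^{-x}}{m\Gamma(m)},\qquad
\Psi(s/q)-\Psi(s)=\frac{x^me^{-x}}{\Gamma(m)}\int_0^\ell e^{-mv+x(1-e^{-v})}\,dv .
\]
By concavity, $1-e^{-v}\ge v\delta/\ell$ on $[0,\ell]$. Jensen's inequality and $e^{z-1}\ge z$ then bound the integral from below by $\ell e^{x\delta/2-1}\ge x\delta/m$. Hence $\Psi(s/q)\ge\Psi(s)+\delta\Psi'(s)$, and this is trivial for $s\le0$. For an independent standard exponential $E_0$ it follows that
\[
P(qV^\star+\delta E_0\le s)\ge\int_0^\infty e^{-z}(\Psi+\delta\Psi')(s-\delta z)\,dz=\Psi(s).
\]
Thus $qV^\star+\delta E_0\lest V^\star$. Iterating gives $q^nV^\star+\delta\sum_{j<n}q^jE_j\lest V^\star$, and so $W^\star\lest V^\star$.

For $j\in\mathbb Z$ let $\mu_j$ be the law of $q^{-j}W^\star$. It is log-concave, being a limit of convolutions of exponential laws. Moreover, $\mu_{j+1}$ is the convolution of $\mu_j$ with an exponential law of mean $z_j=\delta q^{-j-1}$. A point mass at zero precedes that law in the order $\preceq$, so Lemma~\ref{lem:conv} gives (ii). Also $G_j-G_{j+1}$ equals $z_j$ times the density of $\mu_{j+1}$, which gives (iii). Every finite stretch of $(\mu_j)$ is therefore a chain.

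Define $N$ by $q^{-N}\le S^2<q^{-N-1}$. Then $qS^2W^\star\le q^{-N}W^\star$, and
\[
P_\theta(N\ge j)=P(q^{-j}V^\star\le\theta)\le P(q^{-j}W^\star\le\theta)=G_j(\theta).
\]
Restricting to a finite window, as in Theorem~\ref{thm:main}, shows that the lower endpoint is summable for $\theta$.

For the upper endpoint, $z\ge1+\log z$ gives
\[
-S^2V^\star\le-\theta-\theta\log(S^2/\theta)-\theta\log V^\star .
\]
The variables $-\theta\log(S^2/\theta)$ and $\theta\log V^\star$ have the same log-concave law, so Lemma~\ref{lem:location} applies.

Finally, $W^\star$ has mean one, variance $\tanh(2/\nu)$ and weights of size $O(1/\nu)$. By the central limit theorem, $\sqrt{\nu/2}\,(qW^\star-1)$ and $\sqrt{\nu/2}\,(V^\star-1)$ both converge in law to $N(0,1)$. Under the quantile coupling their difference tends to zero in probability.
\end{proof}

\begin{example}
Let $S_i^2$ be independent mean squares with expectations $\theta_i$, as in a balanced random effects model. For coefficients of arbitrary signs, the $\alpha$ quantile of
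\[
\sum_{a_i>0}a_iq_iS_i^2W_i^\star+\sum_{a_i<0}a_iS_i^2V_i^\star
\]
is a lower limit for $\sum_ia_i\theta_i$ with coverage at least $1-\alpha$, for all degrees of freedom. Upper limits follow by changing signs. Intraclass correlations are ratios of linear functions of the $\theta_i$, so they are covered as well.
\end{example}

We now turn to general models, with $\theta\in\Theta\subset\R^d$ and sample size $n$. Call the model {\em regular} if there are estimators $\hat\theta_n\in\Theta$ and a bounded Lipschitz function $\sigma:\Theta\to\R^{d\times d}$ with the following properties.
\begin{enumerate}
\item[(R1)] The Prokhorov distance between the law of $\sqrt n(\hat\theta_n-\theta)$ and $N(0,\sigma(\theta)\sigma(\theta)^\top)$ tends to zero uniformly in $\theta$.
\item[(R2)] There are $c_1,c_2>0$ with $P_\theta(\sqrt n|\hat\theta_n-\theta|>x)\le c_1e^{-c_2x^2}$ for all $n$, $\theta$ and $x>0$.
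\end{enumerate}
It is enough that $\hat\theta_n$ take values in a larger set on which $\sigma$ is bounded and Lipschitz. These are the usual conclusions of likelihood theory on compact subsets of smooth identifiable models \citep[Chapters I and III]{IH1981}. The matrix $\sigma$ may be singular, so smooth functions of the parameter can be appended to $\theta$.

\begin{theorem}\label{thm:regular}
In a regular model let $(U^\star,U_0^\star)$ be standard normal on $\R^d\times\R$. There are constants $\epsilon_n\to0$ such that, for every $n$, the ball with
\[
\text{center}\quad\hat\theta_n-\sigma(\hat\theta_n)U^\star/\sqrt n\qquad\text{and radius}\quad2\epsilon_n(1+|U^\star|^2+U_0^{\star2})/\sqrt n
\]
is summable. Let $\theta^\star$ be drawn from any generalized fiducial distribution for which the conditional law of $\sqrt n(\theta^\star-\hat\theta_n)$ converges in probability to $N(0,\sigma(\theta)\sigma(\theta)^\top)$. Then there is a ball centered at $\theta^\star$, with radius $o_P(n^{-1/2})$, that is summable for every $n$.
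\end{theorem}

\begin{proof}
Fix $\theta$ and a unit vector $a$. Put $\eta=n^{-1/4}$, $s=|\sigma(\theta)^\top a|$, $\Delta=\|\sigma(\hat\theta_n)-\sigma(\theta)\|$ and
\[
X=\sqrt n\,a^\top(\hat\theta_n-\theta)+\Delta^2/(4\eta).
\]
Constants $C$ below do not depend on $n$, $\theta$ or $a$. As $\sigma$ is bounded and Lipschitz,
\[
\Delta^2/(4\eta)\le Cn^{-1/4}\sqrt n|\hat\theta_n-\theta|.
\]
Let $x(z)$ be the $\Phi(z)$ quantile of $X$. By (R2), $x(z)\le C(1+|z|)$. By (R1) and (R2), the L\'evy distance between the law of $X$ and $N(0,s^2)$ is less than some $\kappa_n\to0$, uniformly in $\theta$ and $a$. So $x(z)\le s\Phi^{-1}(\Phi(z)+\kappa_n)+\kappa_n$ whenever $\Phi(z)+\kappa_n<1$. Define
\begin{equation}\label{eq:eps}
\epsilon_n=\max\Big\{\eta,\ \sup_{\theta,a,z}\frac{x(z)-sz}{1+z^2}\Big\}.
\end{equation}
The first bound on $x(z)$ makes $\epsilon_n$ finite and controls large $|z|$. The second controls bounded $|z|$. Hence $\epsilon_n\to0$.

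Write $a^\top\sigma(\theta)U^\star=s\xi$, where $\xi$ is the coordinate of $U^\star$ along a unit vector, and put
\[
Z=s\xi+\epsilon_n(1+\xi^2+U_0^{\star2}).
\]
Since $X$ has the law of $x(\xi)$ and $x(\xi)\le Z$, we have $X\lest Z$. Completing the square shows that $Z$ is an increasing affine function of a noncentral $\chi^2_2$ variable. That variable has density proportional to $e^{-v/2}I_0(\sqrt{\lambda v})$ on $v>0$. The density is log-concave because $I_0(\sqrt v)=\prod_k(1+v/j_k^2)$, where $j_k$ are the positive zeros of the Bessel function $J_0$.

Let $L_y$ be the infimum of $a^\top x$ over the ball. Using $\Delta|U^\star|\le\Delta^2/(4\eta)+\eta|U^\star|^2$ and $\eta\le\epsilon_n$, we obtain
\[
\sqrt n(L_y-a^\top\theta)\le X-s\xi+\eta|U^\star|^2-2\epsilon_n(1+|U^\star|^2+U_0^{\star2})\le X-Z .
\]
Lemma~\ref{lem:location} proves the first claim.

For the second, couple $\theta^\star$ with $U^\star$, given the data, so as to minimize the expectation of $\min(1,\sqrt nD)$, where $D$ is the distance from $\theta^\star$ to the center above. The two rescaled conditional laws have the same limit, so $D=o_P(n^{-1/2})$. Move the center to $\theta^\star$ and add $D$ to the radius. The new ball contains the old one and is therefore summable.
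\end{proof}

The validity obtained here holds in finite samples. Only the size of the enlargement is described asymptotically. Each experiment is enlarged once, with no knowledge of the assertion or of the other experiments with which it will be combined.

\section{Discussion}\label{s:discussion}

De-pivoting is not the only reason why fiducial statements can be confidence statements. For bracketed models, Theorem~\ref{thm:main} validates all convex assertions, and Proposition~\ref{prop:gap} shows that no predictive random set accounts for this. On convex assertions in these models the prediction step of an IM can only lose efficiency. Some restriction on the assertion is unavoidable, as the example of \citet{Stein1959} shows for the complement of a ball.

Theorem~\ref{thm:converse} explains why discrete models do better than continuous ones. A continuous model can bracket its likelihood only by being a location model. In a discrete model the gap between the two endpoints leaves room for a whole range of scales. Theorem~\ref{thm:variance} creates such a gap for a variance by rounding the data to a geometric grid.

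\citet{CuiHannig2022} left open the relation between validity and fiducial distributions under non-ancillary conditioning. Theorem~\ref{thm:regular} shows that in regular models such conditioning costs nothing to first order on convex assertions. It does not say that the unenlarged distribution is valid, and the constant in \eqref{eq:eps} may be hard to compute.

Several questions remain. We have shown bracketing to be necessary only for smooth continuous models. The factor $q$ in Theorem~\ref{thm:variance} makes the lower limit quite conservative for few degrees of freedom, and we do not know whether it can be removed. Student's $t$ density is not log-concave, so the theorem of \citet{Taraldsen2026} is not a special case of ours. A calculus that includes such heavy-tailed distributions without enlargement would be of interest.

\end{document}
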